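\documentclass[12pt, reqno, a4paper, oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{abcthm}{Theorem}
\renewcommand{\theabcthm}{\Alph{abcthm}}

\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\S}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Power sums and spaces of commuting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be one of $U(n)$, $SU(n)$, $Sp(n)$ and $SO(2n+1)$. Kishimoto and Takeda found minimal generators for the cohomology of $\Hom(\Z^m,G)_1$, showed that they are free in low degrees, and deduced the sharp range of homological stability. We give a short proof of these results, for the four series at once, from two elementary lemmas on power sums. We also reprove their results on the Poincar\'e series of $\Hom(\Z^m,U(n))_1$ and on top terms. The argument for top terms uses neither classification nor a computer, and it applies to every $m$ and every compact connected Lie group.
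\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Introduction}

For a compact connected Lie group $G$ and an integer $m\ge 1$, the pairwise commuting $m$-tuples form a subspace $\Hom(\Z^m,G)$ of $G^m$. We write $\Hom(\Z^m,G)_1$ for the component of the trivial tuple. When the order of the Weyl group $W$ is invertible in the coefficient field, Baird \cite{B} expressed the cohomology of this component as a ring of $W$-invariants. Ramras and Stafa \cite{RS1,RS2} went on to compute its Poincar\'e series and to prove homological stability for the classical groups.

Kishimoto and Takeda \cite{KT} made Baird's ring explicit for the classical groups other than $SO(2n)$ by finding a minimal generating set, which led them to the sharp stable range. Their generators have since been applied to maps between classifying spaces \cite{KTT}. For commuting pairs in $U(n)$, Gritschacher \cite{G} has obtained a full presentation by means of Hochschild homology and $K$-theory. Our main aim is a simple proof of the theorem of Kishimoto and Takeda on generators, together with its companions on low degrees and stability. Theorem numbers in \cite{KT} refer to the arXiv version.

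\subsection{Cohomology generators}\label{notation}

Let $G_n$ be $U(n)$ or $SU(n)$ (the \emph{unitary case}), or $Sp(n)$ or $SO(2n+1)$ (the \emph{symplectic case}), with $n\ge 1$. Let $\F$ be a field in which the order of the Weyl group of $G_n$ is invertible, and put
\[
E\coloneqq\F[x]\otimes\Lambda(y_1,\ldots,y_m),\qquad |x|=2,\quad|y_j|=1.
\]
For $I=\{j_1<\cdots<j_l\}$ write $y_I=y_{j_1}\cdots y_{j_l}$. We define a set $M$ of monomials of $E$, each having a positive integer \emph{weight}, as follows.
\begin{itemize}
\item In the unitary case, $M$ consists of all $x^ky_I\ne 1$, with weight $k+|I|$.
\item In the symplectic case, $M$ consists of all $x^ky_I\ne 1$ such that $k+|I|$ is even, with weight $(k+|I|)/2$.
\end{itemize}
Let $X\subset M$ consist of the powers of $x$ in $M$, together with $y_1,\ldots,y_m$ if $G_n=SU(n)$. To each $a\in M$ we attach in Section \ref{Weyl} a \emph{power sum} $p(a)$, which defines a cohomology class of $\Hom(\Z^m,G_n)_1$ of degree $|a|$.

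\begin{abcthm}[{\cite[6.17, 6.18, 6.28, 6.29]{KT}}]\label{generator intro}
The classes
\[
\S_n\coloneqq\{p(a)\mid a\in M\setminus X\text{ has weight}\le n\}
\]
form a minimal generating set of the algebra $H^*(\Hom(\Z^m,G_n)_1;\F)$.
\end{abcthm}

For $U(n)$, the generator $z(d,I)$ of \cite{KT} is $p(x^{d-1}y_I)$, and our conditions read $I\ne\emptyset$ and $d+|I|-1\le n$.

For a graded set $S$, we write $\F\langle S\rangle$ for the tensor product of the polynomial algebra on its even elements and the exterior algebra on its odd elements. Put
\[
d_{m,n}\coloneqq
\begin{cases}
\max\{2n-m+1,\,n\}&(\text{unitary case})\\
2n+1&(\text{symplectic case, }m\ge 2)\\
4n+2&(\text{symplectic case, }m=1).
\end{cases}
\]

\begin{abcthm}[{cf. \cite[6.11, 6.25, 6.26]{KT}}]\label{low dim intro}
The natural map $\F\langle\S_n\rangle\to H^*(\Hom(\Z^m,G_n)_1;\F)$ is bijective in degrees $\le d_{m,n}$.
\end{abcthm}

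\subsection{Homological stability}

For $U(n)$, the range given in \cite[Theorem 6.11]{KT} is $2n-m$, and the last stable degree is treated there by a separate argument. Theorem \ref{low dim intro} includes that degree, so stability follows at once.

\begin{abcthm}[{cf. \cite[7.4, 7.5]{KT}}]\label{stability intro}
If the order of the Weyl group of $G_{n+1}$ is invertible in $\F$, then
\[
H_i(\Hom(\Z^m,G_n)_1;\F)\to H_i(\Hom(\Z^m,G_{n+1})_1;\F)
\]
is bijective for $i\le d_{m,n}$, and it fails to be surjective for $i=d_{m,n}+1$.
\end{abcthm}

\subsection{Poincar\'e series and top terms}

The other results in the introduction of \cite{KT} are a partition formula for the Poincar\'e series of $\Hom(\Z^m,U(n))_1$, which we reprove as Theorem \ref{Poincare U}, and the determination of top terms, with two corollaries. Top terms are found there case by case for the classical groups, and by computer for the exceptional groups when $m=2$. The following theorem contains these cases and answers \cite[Question 8.2]{KT}.

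\begin{abcthm}\label{top term intro}
Let $G$ be a compact connected Lie group whose simple factors have ranks $r_1,\ldots,r_k$, and put $D\coloneqq\dim G+(m-1)\rank G$. The Poincar\'e series of $\Hom(\Z^m,G)_1$ has top term $t^D$ when $m$ is odd, and
\[
\binom{m+r_1-1}{r_1}\cdots\binom{m+r_k-1}{r_k}\,t^{D-r_1-\cdots-r_k}
\]
when $m$ is even.
\end{abcthm}

\subsection{Method and earlier work}

The proof of Theorem \ref{generator intro} in \cite{KT} uses a five-step ordering of monomials, monomial bases and relations of the coinvariant algebra, a generalized Newton formula, and an identity for Stirling numbers. We avoid these by doing all calculations \emph{before} passing to coinvariants. That passage then merely deletes the generators indexed by $X$. Apart from the theorem of Baird, which is also the starting point of \cite{KT}, and the standard description of $H^*(G/T)$, we need only Lemmas \ref{basis} and \ref{decomposable}.

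Both lemmas adapt known invariant theory. For commuting variables, minimal generation by power sums of weight $\le n$ is a classical theorem on multisymmetric polynomials, due to Schl\"afli, Noether, MacMahon and Weyl in characteristic zero and to Richman in characteristic $>n$; see \cite[Remark 2.7]{D}. The argument closest to ours is that of Domokos \cite[Theorems 2.1 and 2.6]{D}: Lemma \ref{basis} is his basis theorem with signs, and we deduce minimality from it as he does. With anticommuting variables and complex coefficients, generation by these power sums is due to Orellana and Zabrocki \cite[Section 4]{OZ}; see \cite[Proposition 2.2]{JL} for signed permutations. In Lemma \ref{decomposable} we replace the trace identity of \cite{D} by a vanishing product of differences. This device comes from Benson's version of Fogarty's proof \cite{F} of the Noether bound. None of these results is assumed below. Our contribution to Theorems \ref{generator intro}--\ref{stability intro} is the observation that the two lemmas and a degree count suffice.

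\subsection{Outline}

Section \ref{Weyl} rewrites Baird's theorem in terms of power sums. Theorems \ref{generator intro} and \ref{low dim intro} are proved in Section \ref{Cohomology generators}, and Theorem \ref{stability intro} in Section \ref{Homological stability}. Sections \ref{Poincare series} and \ref{Top terms}, on the Poincar\'e series and its top term, are independent of these proofs. Section \ref{Questions} records two questions.

\section{Cohomology and Weyl groups}\label{Weyl}

This section reduces the problem to algebra. Let $G$ be compact and connected, with maximal torus $T$ and Weyl group $W$. Cohomology is taken over a field $\F$ in which $|W|$ is invertible. We quote two results.

\begin{thm}[Baird \cite{B}]\label{Baird}
The map
\[
G/T\times T^m\to\Hom(\Z^m,G)_1,\quad(gT,t_1,\ldots,t_m)\mapsto(gt_1g^{-1},\ldots,gt_mg^{-1})
\]
induces a ring isomorphism $H^*(\Hom(\Z^m,G)_1)\cong H^*(G/T\times T^m)^W$.
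\end{thm}

\begin{thm}[Borel \cite{Bo}]\label{Borel}
As a ring with $W$-action, $H^*(G/T)$ is the quotient of $H^*(BT)$ by the ideal generated by the $W$-invariants of positive degree.
\end{thm}

Now let $G=G_n$, with the notation of Section \ref{notation}. For $a\in E$, let $a^{(i)}$ be the copy of $a$ in the $i$-th factor of the graded tensor power $E^{\otimes n}$, and define
\[
p(a)\coloneqq a^{(1)}+\cdots+a^{(n)}.
\]
In the unitary case, $W$ is the symmetric group $\Sigma_n$, acting on $E^{\otimes n}$ by the algebra automorphisms $a^{(i)}\mapsto a^{(\sigma(i))}$. In the symplectic case, $W=\{\pm1\}^n\rtimes\Sigma_n$, and the $i$-th sign multiplies each of $x^{(i)},y_1^{(i)},\ldots,y_m^{(i)}$. So if $A\subset E$ is the subalgebra with basis $\{1\}\cup M$, then in both cases
\[
R_n\coloneqq(E^{\otimes n})^W=(A^{\otimes n})^{\Sigma_n}.
\]
We abbreviate $H^*(\Hom(\Z^m,G_n)_1)$ to $\H_n$.

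\begin{prop}\label{quotient}
There is an isomorphism $\H_n\cong R_n/(p(a)\mid a\in X)$.
\end{prop}

\begin{proof}
We first note that
\begin{equation}\label{flag}
H^*(G_n/T\times T^m)=E^{\otimes n}/(p(a)\mid a\in X).
\end{equation}
For $G_n\ne SU(n)$ this is Theorem \ref{Borel}, because $H^*(BT\times T^m)=E^{\otimes n}$ and, $n!$ being invertible, the symmetric polynomials in the $x^{(i)}$, or in their squares, are generated by power sums. The group $SU(n)$ has the same flag manifold as $U(n)$, and restriction to its torus divides out exactly $p(y_1),\ldots,p(y_m)$.

Let $\rho$ denote averaging over $W$. It shows that $R_n$ maps onto the invariants of \eqref{flag}. An element $\sum_{a\in X}p(a)f_a$ of the kernel is invariant, so it equals $\sum_{a\in X}p(a)\rho(f_a)$ with $\rho(f_a)\in R_n$. Now apply Theorem \ref{Baird}.
\end{proof}

Weight is additive on products. It therefore gives a second grading on $A^{\otimes n}$, $R_n$, $\H_n$ and $\F\langle M\rangle$.

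\section{Cohomology generators}\label{Cohomology generators}

Here we prove the two lemmas and deduce Theorems \ref{generator intro} and \ref{low dim intro}.

\subsection{Power sums}

Write $[a]$ for the generator of $\F\langle M\rangle$ corresponding to $a\in M$. A \emph{word} of \emph{length} $k\ge 0$ is a product $[a_1]\cdots[a_k]$ in which no generator of odd degree is repeated. We list the factors in a fixed order, so that the words form a basis of $\F\langle M\rangle$. The algebra map
\[
\widetilde{\pi}_n\colon\F\langle M\rangle\to R_n,\quad[a]\mapsto p(a)
\]
preserves degree and weight.

\begin{lem}\label{basis}
The map $\widetilde{\pi}_n$ sends the words of length $\le n$ to a basis of $R_n$.
\end{lem}

\begin{proof}
Up to sign and the action of $\Sigma_n$, each monomial of $A^{\otimes n}$ is $u=a_1^{(1)}\cdots a_k^{(k)}$ for a unique multiset $\{a_1,\ldots,a_k\}$ of $k\le n$ elements of $M$. The average of $u$ over $\Sigma_n$ is $(n-k)!/n!$ times
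\[
s(a_1,\ldots,a_k)\coloneqq\sum_{i_1,\ldots,i_k\text{ distinct}}a_1^{(i_1)}\cdots a_k^{(i_k)}.
\]
So these sums span $R_n$, and those of different multisets have no monomial in common. If some $a_j$ of odd degree is repeated, a transposition sends $u$ to $-u$, and the sum is zero. Otherwise the coefficient of $u$ in the sum is the product of the factorials of the multiplicities, which divides $n!$ and so is non-zero. Hence the sums $s(a_1,\ldots,a_k)$ indexed by the words of length $\le n$ form a basis of $R_n$.

Expand $p(a_1)\cdots p(a_k)$ as a sum over all $(i_1,\ldots,i_k)$, and group the terms according to which indices coincide. The terms with distinct indices give $s(a_1,\ldots,a_k)$, and each other group gives $0$ or $\pm s(b_1,\ldots,b_l)$ with $l<k$. Thus the products differ from the above basis by a unitriangular matrix.
\end{proof}

\begin{cor}\label{free}
The algebra map
\[
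\pi_n\colon\F\langle M\setminus X\rangle\to\H_n,\quad[a]\mapsto p(a)
\]
is surjective. It is bijective in every degree, and in every weight, in which $\F\langle M\rangle$ has no word of length $>n$.
\end{cor}

\begin{proof}
By Lemma \ref{basis}, both statements hold for $\widetilde{\pi}_n$. By Proposition \ref{quotient}, $\H_n$ is then the quotient of $\F\langle M\rangle/([a]\mid a\in X)=\F\langle M\setminus X\rangle$ by the image of $\ker\widetilde{\pi}_n$.
\end{proof}

An element is \emph{decomposable} if it is a sum of products of two elements of positive degree.

\begin{lem}\label{decomposable}
If $a\in M$ has weight $>n$, then $p(a)$ is decomposable in $R_n$.
\end{lem}

\begin{proof}
By the definition of weight, we can write $a=a_0a_1\cdots a_n$ with all $a_j\in M$. In $A^{\otimes n}$ we have
\[
\sum_{i=1}^na_0^{(i)}\bigl(a_1^{(i)}-a_1^{(1)}\bigr)\bigl(a_2^{(i)}-a_2^{(2)}\bigr)\cdots\bigl(a_n^{(i)}-a_n^{(n)}\bigr)=0,
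\]
since the $i$-th bracket of the $i$-th summand is zero. Multiply out, and move the factors $a_j^{(j)}$ to the right. The resulting signs do not depend on $i$, so
\[
p(a)=\sum_{\emptyset\ne J\subset\{1,\ldots,n\}}\pm\,p\Bigl(a_0\prod_{1\le j\le n,\ j\notin J}a_j\Bigr)\prod_{j\in J}a_j^{(j)}.
\]
Now average over $\Sigma_n$. The power sums are unchanged, and $\prod_{j\in J}a_j^{(j)}$ is replaced by an element of $R_n$ of positive degree.
\end{proof}

\subsection{Minimal generating set}

\begin{thm}[Theorem \ref{generator intro}]\label{generator}
The set $\S_n$ generates $\H_n$ and is linearly independent modulo decomposable elements.
\end{thm}

\begin{proof}
By Corollary \ref{free}, the $p(a)$ with $a\in M\setminus X$ generate $\H_n$. By Lemma \ref{decomposable} and induction on weight, those of weight $>n$ can be omitted. A word of length $>n$ has weight $>n$, so $\pi_n$ is bijective in weights $\le n$. In these weights, therefore, the $p(a)$ are independent modulo decomposable elements, because the $[a]$ are.
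\end{proof}

\subsection{Low dimensional cohomology}

\begin{thm}[Theorem \ref{low dim intro}]\label{low dim}
The maps $\pi_n$ and $\F\langle\S_n\rangle\to\H_n$ are bijective in degrees $\le d_{m,n}$.
\end{thm}

\begin{proof}
We claim that a word of length $n+1$, and hence any longer word, has degree $>d_{m,n}$. In the unitary case, the only generators of degree one are $[y_1],\ldots,[y_m]$, and they cannot be repeated. So the degree is at least
\[
2(n+1)-\min\{m,n+1\}=d_{m,n}+1.
\]
In the symplectic case every generator has degree $\ge 2$, which gives the bound $2n+2$. If moreover $m=1$, then $[xy_1]$ has degree $3$ and all other generators have degree $\ge 4$, which gives the bound $4n+3$. This proves the claim, and Corollary \ref{free} gives the statement for $\pi_n$.

A monomial $a_0a_1\cdots a_n$ of weight $>n$ has no repeated odd factor, so it has the degree of a word of length $n+1$. Hence $\F\langle\S_n\rangle$ and $\F\langle M\setminus X\rangle$ agree in degrees $\le d_{m,n}$.
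\end{proof}

\begin{exam}
For $SU(3)$ and $m=2$, the generators are the power sums of
\[
y_1y_2,\quad xy_1,\quad xy_2,\quad xy_1y_2,\quad x^2y_1,\quad x^2y_2.
\]
The free algebra on them has Poincar\'e series $1+t^2+2t^3+2t^4+4t^5+3t^6+\cdots$, while that of the cohomology is $1+t^2+2t^3+2t^4+4t^5+t^6+\cdots$ by \cite[Example 4.4]{KT}. They agree exactly up to degree $d_{2,3}=5$.
\end{exam}

\section{Homological stability}\label{Homological stability}

In this section the order of the Weyl group of $G_{n+1}$ is invertible in $\F$. The standard inclusion $\iota\colon G_n\to G_{n+1}$ respects the maximal tori and commutes with the maps of Theorem \ref{Baird}. On the rings \eqref{flag} it induces $a^{(i)}\mapsto a^{(i)}$ for $i\le n$ and $a^{(n+1)}\mapsto 0$, where $|a|>0$. Consequently
\begin{equation}\label{natural}
\iota^*\circ\pi_{n+1}=\pi_n.
\end{equation}
Since homology over a field is dual to cohomology, it is enough to prove the following.

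\begin{thm}[Theorem \ref{stability intro}]\label{stability}
The map $\iota^*\colon\H_{n+1}\to\H_n$ is bijective in degrees $\le d_{m,n}$ and is not injective in degree $d_{m,n}+1$.
\end{thm}

\begin{proof}
We have $d_{m,n+1}\ge d_{m,n}+1$. So Theorem \ref{low dim} and \eqref{natural} give the first statement, and they reduce the second to finding a non-zero element of $\ker\pi_n$ of degree $d_{m,n}+1$.

In the symplectic case with $m\ge 2$, take $[y_1y_2]^{n+1}$. It lies in the kernel because $p(y_1y_2)$ is a sum of $n$ commuting elements of square zero. In the remaining cases put
\[
a\coloneqq
\begin{cases}
x^{n+1-k}y_1\cdots y_k,\quad k=\min\{m,n+1\}&(\text{unitary case})\\
x^{2n+1}y_1&(\text{symplectic case, }m=1).
\end{cases}
\]
Then $a\in M\setminus X$ has weight $n+1$ and degree $d_{m,n}+1$. By Lemma \ref{decomposable} and the surjectivity of $\pi_n$, we have $p(a)=\pi_n(f)$ for a decomposable $f$ of this degree. Thus $[a]-f$ is the required element.
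\end{proof}

\section{Poincar\'e series}\label{Poincare series}

We next derive the partition formula of \cite{KT} by multiplying two exponentials. Poincar\'e series are taken over a field in which $|W|$ is invertible. They do not depend on this field, since $H^*(G/T\times T^m;\Z[1/|W|])$ is a free module and its invariants are the image of the averaging idempotent.

If a partition $\lambda$ has $n_i$ parts equal to $i$, put $z_\lambda\coloneqq\prod_ii^{n_i}n_i!$, and for a sequence $f_1,f_2,\ldots$ put $f_\lambda\coloneqq\prod_if_i^{n_i}$. Expanding $\prod_k\exp(f_ku^k/k)$ gives the classical identity
\begin{equation}\label{exponential}
\exp\Bigl(\sum_{k\ge 1}\frac{f_k}{k}u^k\Bigr)=\sum_{n\ge 0}u^n\sum_{\lambda\vdash n}\frac{f_\lambda}{z_\lambda}.
\end{equation}
We apply it to the two sequences
\[
f_k\coloneqq\frac{(1-(-t)^k)^m}{1-t^{2k}}\quad\text{and}\quad q_k\coloneqq f_k+(-1)^{m(k-1)}t^{(m-2)k}.
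\]

\begin{thm}[{\cite[Theorem 4.1]{KT}}]\label{Poincare U}
The Poincar\'e series of $\Hom(\Z^m,U(n))_1$ equals
\[
\prod_{i=1}^n(1-t^{2i})\sum_k(-t^{m-2})^{n-k}\sum_{\lambda\vdash k}\frac{q_\lambda}{z_\lambda},
\]
where $k\in\{n-1,n\}$ if $m$ is even and $0\le k\le n$ if $m$ is odd.
\end{thm}

\begin{proof}
By the formula of Ramras and Stafa \cite{RS1}, the series is $\prod_{i=1}^n(1-t^{2i})$ times
\[
\frac{1}{n!}\sum_{w\in\Sigma_n}\frac{\det(1+tw)^m}{\det(1-t^2w)}=\sum_{\lambda\vdash n}\frac{f_\lambda}{z_\lambda}.
\]
The equality holds because a $k$-cycle contributes the factor $f_k$, and there are $n!/z_\lambda$ permutations of cycle type $\lambda$. Put $v=t^{m-2}u$. By the definition of $q_k$,
\[
\exp\Bigl(\sum_{k\ge 1}\frac{f_k}{k}u^k\Bigr)=\exp\Bigl(\sum_{k\ge 1}\frac{q_k}{k}u^k\Bigr)\cdot
\begin{cases}
1-v&(m\text{ even})\\
(1+v)^{-1}&(m\text{ odd}).
\end{cases}
\]
Compare the coefficients of $u^n$ using \eqref{exponential}.
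\end{proof}

\begin{rem}
We have corrected two misprints in the arXiv version of \cite{KT}. It omits the exponents in the factors $i^{n_i}$ of $z_\lambda$, and for odd $m$ it has the sign $(-1)^k$, which would give $-(1+t)$ for $m=n=1$. Related generating functions in product form appear in \cite{AHJW}.
\end{rem}

\section{Top terms}\label{Top terms}

Poincar\'e duality turns the top term into a question about low degrees. For odd $m$ it yields palindromicity, an observation of Antol\'in, Gritschacher and Villarreal \cite[Remark 6.5]{RS1}. For even $m$ we also need the next lemma. We work over $\R$ and put $V\coloneqq H^1(T;\R)$. An element of a $W$-module is \emph{anti-invariant} if each $w\in W$ multiplies it by $\det(w|_V)$.

\begin{lem}\label{anti}
Suppose that $G$ is simple of rank $r$. Then the space of anti-invariants in $V^{\otimes l}$ is zero for $l<r$, and it is the line $\Lambda^rV$ of alternating tensors for $l=r$.
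\end{lem}

\begin{proof}
Since $V$ is self-dual, we may regard an anti-invariant tensor as an $l$-linear form $\omega$ on $V$. Let $s_1,\ldots,s_r$ be the simple reflections and $e_1,\ldots,e_r$ the fundamental weights. Then
\[
s_ie_j=e_j\quad(j\ne i),\qquad s_ie_i=-e_i+\sum_{j\ne i}c_{ij}e_j,
\]
where $c_{ij}\ne 0$ exactly when $i$ and $j$ are adjacent in the Dynkin diagram. If an index $i$ is missing from $i_1,\ldots,i_l$, then applying $s_i$ shows that
\begin{equation}\label{missing}
\omega(e_{i_1},\ldots,e_{i_l})=0.
\end{equation}
This settles the case $l<r$.

Let $l=r$, let $(i_1,\ldots,i_r)$ be a permutation of $(1,\ldots,r)$, and let $i,j$ be adjacent. Define $\beta(u,v)$ by substituting $u$ for $e_i$ and $v$ for $e_j$ in $\omega(e_{i_1},\ldots,e_{i_r})$. The other arguments are fixed by $s_i$, so \eqref{missing} gives
\[
0=-\beta(e_i,e_i)=\beta(s_ie_i,s_ie_i)=-c_{ij}\bigl(\beta(e_i,e_j)+\beta(e_j,e_i)\bigr).
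\]
Thus exchanging $e_i$ and $e_j$ changes the sign of $\omega(e_{i_1},\ldots,e_{i_r})$. The Dynkin diagram is connected, so these transpositions generate $\Sigma_r$. Together with \eqref{missing}, this shows that $\omega$ is a multiple of the determinant, which is indeed anti-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top term intro}]
The closed orientable manifold $N\coloneqq G/T\times T^m$ has dimension $D$. The group $W$ acts by $\det$ on the top cohomology of $T$, and also on that of $G/T$, which is spanned by the product of the positive roots. So it acts on $H^D(N)$ by $\det^{m+1}$. The cup product pairing is perfect and equivariant. Hence $H^{D-i}(N)^W$ is dual to $H^i(N)^W$ if $m$ is odd, and to the anti-invariants of $H^i(N)$ if $m$ is even. By Theorem \ref{Baird}, for odd $m$ the Poincar\'e series is palindromic with top term $t^D$.

For even $m$ we must find the lowest anti-invariants of $H^*(N)$. Put $U=\R^m$. By Theorem \ref{Borel},
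\[
H^*(N)=S(V)_W\otimes\Lambda(V\otimes U),
\]
where the coinvariant algebra $S(V)_W$ is generated in degree two and $V\otimes U$ has degree one. This is a tensor product over the simple factors and the central torus of $G$, and $W$ is the corresponding direct product. So it suffices to show that for $G$ simple of rank $r$, the anti-invariants begin in degree $r$ and have dimension $\binom{m+r-1}{r}$ there.

The part of polynomial degree $a$ and exterior degree $b$ is a summand of a sum of copies of $V^{\otimes(a+b)}$. By Lemma \ref{anti}, it contains an anti-invariant other than zero only if $a+b\ge r$. If its degree $2a+b$ is at most $r$, this forces $a=0$ and $b=r$. By Lemma \ref{anti} again, the anti-invariants of $(V\otimes U)^{\otimes r}$ form $\Lambda^rV\otimes U^{\otimes r}$, and the alternating tensors among them form $\Lambda^rV\otimes S^rU$. This space has dimension $\binom{m+r-1}{r}$.
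\end{proof}

For $U(n)$ and even $m$ we obtain $\binom{m+n-2}{m-1}t^{n^2+(m-2)n+1}$, and for any $G$ and $m=2$ we obtain $(r_1+1)\cdots(r_k+1)t^{\dim G+\rank\pi_1(G)}$, as in \cite[Theorems 5.1 and 5.5]{KT}. The two corollaries now follow by the reasoning of \cite[Corollaries 5.3 and 5.6]{KT}.

\begin{cor}
Suppose that $G$ is not abelian.
\begin{enumerate}
\item The Poincar\'e series of $\Hom(\Z^m,G)_1$ is palindromic exactly when $m$ is odd.
\item If $G$ is simply-connected and $m\ge 2$, then $\Hom(\Z^m,G)_1$ is rationally hyperbolic, that is, its rational homotopy has infinite total dimension.
\end{enumerate}
\end{cor}

\begin{proof}
The odd case of (1) was seen above, and for even $m$ the top coefficient exceeds one. In (2), the spaces are simply-connected \cite{GPS} finite complexes. Such a complex with finite dimensional rational homotopy satisfies rational Poincar\'e duality \cite{FHT}, which (1) excludes for $m=2$. For larger $m$, use that $\Hom(\Z^2,G)_1$ is a retract of $\Hom(\Z^m,G)_1$.
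\end{proof}

\section{Questions}\label{Questions}

Like \cite{KT}, we have not found generators for $SO(2n)$. Let $A$ be as in the symplectic case, and let $A'\subset E$ be spanned by the $x^ky_I$ with $k+|I|$ odd. The Weyl group of $SO(2n)$ has invariant ring $(A^{\otimes n})^{\Sigma_n}\oplus((A')^{\otimes n})^{\Sigma_n}$ in $E^{\otimes n}$, and our lemmas describe the first summand.

\begin{quest}
What is a minimal generating set of $((A')^{\otimes n})^{\Sigma_n}$ as a module over $(A^{\otimes n})^{\Sigma_n}$?
\end{quest}

The proof of Theorem \ref{top term intro} is uniform in $G$, whereas that of Theorem \ref{generator intro} relies on a permutation action.

\begin{quest}
Does Lemma \ref{decomposable} have a counterpart for the exceptional Weyl groups which leads to minimal generators?
\end{quest}

\begin{thebibliography}{99}

\bibitem{AHJW} Asvin G, Y. Huang, R. Jiang, and Y. Wei, \emph{Matrix points on varieties}, arXiv:2510.13380.

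\bibitem{B} T.J. Baird, \emph{Cohomology of the space of commuting $n$-tuples in a compact Lie group}, Algebr. Geom. Topol. \textbf{7} (2007), 737--754.

\bibitem{Bo} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. (2) \textbf{57} (1953), 115--207.

\bibitem{D} M. Domokos, \emph{Multisymmetric syzygies}, arXiv:math/0602303.

\bibitem{FHT} Y. F\'elix, S. Halperin, and J.-C. Thomas, \emph{Rational Homotopy Theory}, Graduate Texts in Math. \textbf{205}, Springer-Verlag, New York, 2001.

\bibitem{F} J. Fogarty, \emph{On Noether's bound for polynomial invariants of a finite group}, Electron. Res. Announc. Amer. Math. Soc. \textbf{7} (2001), 5--7.

\bibitem{GPS} J.M. G\'omez, A. Pettet, and J. Souto, \emph{On the fundamental group of $\Hom(\Z^k,G)$}, Math. Z. \textbf{271} (2012), 33--44.

\bibitem{G} S. Gritschacher, \emph{The equivariant cohomology ring of the representation variety $\Hom(\Z^2,\mathrm{GL}_n(\mathbb{C}))$}, arXiv:2601.00683.

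\bibitem{JL} Y. Jiang and J. Lentfer, \emph{Type $B$ fermionic coinvariant rings}, arXiv:2608.02881.

\bibitem{KT} D. Kishimoto and M. Takeda, \emph{Spaces of commuting elements in the classical groups}, Adv. Math. \textbf{386} (2021), 107809; arXiv:2006.15761.

\bibitem{KTT} D. Kishimoto, M. Takeda, and M. Tsutaya, \emph{The space of commuting elements in a Lie group and maps between classifying spaces}, arXiv:2302.01017.

\bibitem{OZ} R. Orellana and M. Zabrocki, \emph{A combinatorial model for the decomposition of multivariate polynomial rings as $S_n$-modules}, arXiv:1906.01125.

\bibitem{RS1} D.A. Ramras and M. Stafa, \emph{Hilbert--Poincar\'e series for spaces of commuting elements in Lie groups}, Math. Z. \textbf{292} (2019), 591--610.

\bibitem{RS2} D.A. Ramras and M. Stafa, \emph{Homological stability for spaces of commuting elements in Lie groups}, arXiv:1805.01368.

\end{thebibliography}

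\end{document}
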